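# A short proof of the convergence rate for learning density evolution from snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao, Nitanda, Chen and Yang proved a Hellinger rate, with a phase transition, for the entropy-regularized nonparametric maximum likelihood estimator (E-NPMLE) built from $m$ noisy snapshots of size $N$. We give a short elementary proof of their theorem, including its exponential probability bound. A single exponential moment is applied to two approximations of the estimator: sampling its paths, and rounding the coefficients of its marginals. These give the two sides of the phase transition. The proof uses no chaining, no concentration inequality for suprema and no regularity in time. It gives a faster rate when $m\ge N$. A further application of the same moment shows that the rate $(Nm)^{-1/4}$, conjectured to be optimal, can be improved.

## 1. Setting and results

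### The model

Let $K$ be the Gaussian density of variance $\sigma^2>0$. We treat two state spaces at once.

* **(T)** $\mathcal X=(\mathbb R/2\pi\mathbb Z)^d$, $K$ is the wrapped Gaussian, and $dx$ is the uniform probability measure. The proof in [1] is carried out in this setting (see its Appendix B.2).
* **(R)** $\mathcal X\subset[-L,L]^d$ is compact, $K$ is the usual Gaussian, and observations lie in $\mathbb R^d$ with Lebesgue measure $dx$.

Let $W$ be a reference probability measure on $\Omega=C([0,1];\mathcal X)$. In [1] it is reversible Brownian motion at temperature $\tau>0$. For a law $R$ on $\Omega$, write $R_t$ for its marginal at time $t$, and put $D(R)=\mathrm{KL}(R\|W)$.

Fix $0\le t_1<\dots<t_m\le t_{m+1}=1$. Put $w_j=t_{j+1}-t_j$ and $\Delta=\max_jw_j>0$. For an unknown law $R^*$ we observe independent variables
$$X_{ji}\sim p_j:=K*R^*_{t_j},\qquad 1\le j\le m,\quad 1\le i\le N.$$
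Throughout we assume
$$\tau D(R^*)\le E,\qquad \Delta\le A/m .$$
The estimator $\widehat R$ minimizes
$$-\sum_{j=1}^m\frac{w_j}{N}\sum_{i=1}^N\log (K*R_{t_j})(X_{ji})+\lambda\tau D(R).\tag{1}$$
Its marginals at the times $t_j$ form the E-NPMLE. This equivalence is due to [2, 3], and the Appendix recalls its proof. With $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$, the loss is
$$\mathcal H=\sum_{j=1}^m w_j\,h^2\big(K*R^*_{t_j},K*\widehat R_{t_j}\big).$$

### Previous results

Lavenant, Zhang, Kim and Schiebinger [2] introduced minimum entropy trajectory inference and proved consistency. Chizat, Zhang, Heitz and Schiebinger [3] introduced the form (1). The main statistical theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1]). *Assume also $\tau D(R^*)\ge E^{-1}$. For sufficiently large constants $C_\delta,C_\lambda$, let*
$$\delta=C_\delta\min\{N^{-1/2},\,N^{-1/3}m^{-1/6}\}\,(\log\max\{m,N\})^{(d+1)/2},\qquad \lambda=C_\lambda\delta^2 .$$
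*Then $\mathcal H\lesssim\delta^2$ with probability at least $1-2e^{-N\delta^2/(2\Delta)}$. The implied constant does not depend on $m$ or $N$.*

The only proof I know of is the original one. It uses symmetrization, a contraction inequality, chaining in two norms, Talagrand's concentration inequality, peeling, and a separate localization of the penalty. Its covering estimate uses Carathéodory moment matching, a Taylor analysis of the wrapped Gaussian, and a Hölder estimate in time from [2].

For one Euclidean snapshot and no penalty, Saha and Guntuboyina [4] obtained the squared Hellinger rate $(\log N)^{d+1}/N$. Hundrieser and Manole [5], for $d=1$, and Wang and Li [6], for all $d$, recently removed one logarithm. Those results do not involve pooling across times.

### What is new

Section 2 proves the following statement from first principles and deduces Theorem 1 from it.

**Theorem 2.** *In model (T) or (R), let $W$ be any probability measure on $\Omega$, and put*
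$$r=\min\Big\{\frac{(\log 2N)^{d+1}}{N},\ \frac1{\sqrt{Nm}}\Big\}.$$
*If $\lambda\tau\ge 8Ar$ and $s>0$, then with probability at least $1-e^{-s}$,*
$$\mathcal H+\frac{\lambda\tau}{2}D(\widehat R)\le \lambda E+Cr+\frac{2\Delta s}{N}.\tag{2}$$
*Here $C$ depends only on $d,\sigma,A$, and on $L$ in model (R).*

Thus neither the Brownian reference nor the lower bound on $D(R^*)$ is needed. For $m\ge N$, choosing $\lambda\asymp r$ improves the squared rate from $N^{-2/3}m^{-1/3}(\log m)^{d+1}$ to $(Nm)^{-1/2}$.

Section 3 is not needed for Theorem 1. It recovers the continuous-time result [1, Theorem 3] and disproves the optimality conjecture in [1, Remark 5]. The optimization algorithm of [1] is a separate subject and is not discussed here.

**Sources of the ideas.** The exponential moment (4) below is classical [7], and T. Zhang [8] combined it with the entropy inequality. Approximating a mixture by sampling is Maurey's method [9], used for likelihoods by Li and Barron [10]. Langford, Seeger and Megiddo [11] applied a PAC-Bayes bound to product measures to study voting classifiers. C.-H. Zhang [12] analysed the Gaussian NPMLE with a net at a single scale. The observation here is that, once paths are sampled, the penalty in (1) is itself the complexity term, so no covering of a class of curves is required.

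## 2. The proof

### Preliminaries

We use the entropy inequality: for probability measures $P,Q$ and bounded measurable $f$,
$$\int f\,dQ\le \mathrm{KL}(Q\|P)+\log\int e^f\,dP.\tag{3}$$
It restates $\mathrm{KL}(Q\|P_f)\ge0$, where $dP_f\propto e^f dP$.

We also use two properties of the kernel. For $\alpha\in\mathbb Z^d$, let $|\alpha|$ be its $\ell^1$ norm.

* **(K1)** Put $\overline K(x)=\sup_{y\in\mathcal X}K(x-y)$ and $\kappa(x)=\overline K(x)/\inf_{y\in\mathcal X}K(x-y)$. Then $\kappa\overline K$ is integrable.
* **(K2)** For $y\in\mathcal X$ we have $K(x-y)=\sum_{\alpha\in\mathbb Z^d}f_\alpha(x)g_\alpha(y)$, where $|g_\alpha|\le1$ and $F=\sum_\alpha e^{|\alpha|}|f_\alpha|$ is finite and integrable.

In (T), (K1) holds because $K$ is continuous and positive. Property (K2) is the Fourier series, with $f_\alpha(x)=e^{-\sigma^2\|\alpha\|^2/2}e^{\mathrm i\alpha\cdot x}$ and $g_\alpha(y)=e^{-\mathrm i\alpha\cdot y}$.

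In (R), write $K(x-y)=K(x)e^{x\cdot y/\sigma^2}e^{-\|y\|^2/(2\sigma^2)}$. This gives $\kappa\overline K\le Ke^{C(1+\|x\|)}$, hence (K1). Expanding the middle factor over $\alpha\in\mathbb Z_{\ge0}^d$ gives (K2), with
$$f_\alpha(x)=K(x)\frac{(Lx/\sigma^2)^\alpha}{\alpha!},\qquad g_\alpha(y)=(y/L)^\alpha e^{-\|y\|^2/(2\sigma^2)},\qquad F(x)=K(x)e^{eL\|x\|_1/\sigma^2}.$$

### Step 1. One exponential moment

Put $n=N/\Delta$, so that $n\ge Nm/A$. For a tuple $u=(u_1,\dots,u_m)$ of positive integrable functions, not necessarily densities, define
$$\ell(u)=\sum_j\frac{w_j}N\sum_i\log\frac{u_j}{p_j}(X_{ji}),\qquad H(u)=2\sum_jw_j\Big(1-\int\sqrt{p_ju_j}\Big),\qquad G=\ell+H.$$
Use independence, Jensen's inequality for the powers $w_j/\Delta\le1$, and $a\le e^{a-1}$:
$$\mathbb E\,e^{n\ell(u)/2}=\prod_{j,i}\mathbb E\Big[\Big(\sqrt{u_j/p_j}\,(X_{ji})\Big)^{w_j/\Delta}\Big]\le\prod_j\Big(\int\sqrt{p_ju_j}\Big)^{nw_j}\le e^{-nH(u)/2}.$$
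Hence, for each fixed $u$,
$$\mathbb E\,e^{nG(u)/2}\le1.\tag{4}$$

Write $q^R=(K*R_{t_j})_{j\le m}$, so that $H(q^{\widehat R})=\mathcal H$. Comparing $\widehat R$ with $R^*$ in (1) gives $\lambda\tau D(\widehat R)\le\lambda E+\ell(q^{\widehat R})$. Adding $\mathcal H$ to both sides,
$$\mathcal H+\lambda\tau D(\widehat R)\le\lambda E+G(q^{\widehat R}).\tag{5}$$
It remains to bound $G(q^R)$ simultaneously for all $R$. We do this in two ways.

### Step 2. Many snapshots: sample the paths

**Lemma 3.** *Fix an integer $k\ge1$. With probability at least $1-e^{-s}$, every $R$ satisfies*
$$G(q^R)\le \frac Ck+\frac2n\big(kD(R)+s\big).$$

*Proof.* For $k$ paths $\omega=(\omega^1,\dots,\omega^k)$, put
$$Y_j(x)=\frac1k\sum_{l=1}^kK(x-\omega^l_{t_j}),\qquad u^\omega_j=\Big(1+\frac\kappa k\Big)Y_j .$$
By (4), Fubini's theorem and Markov's inequality, with probability at least $1-e^{-s}$,
$$\int e^{nG(u^\omega)/2}\,dW^{\otimes k}(\omega)\le e^s.$$
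This event does not involve $R$. Fix data in it, take any $R$, and let $\langle\cdot\rangle$ denote the average over $\omega\sim R^{\otimes k}$. Since $\mathrm{KL}(R^{\otimes k}\|W^{\otimes k})=kD(R)$, inequality (3) gives
$$\langle G(u^\omega)\rangle\le\frac2n\big(kD(R)+s\big).$$
So it suffices to show $G(q^R)\le\langle G(u^\omega)\rangle+C/k$.

Fix $j$ and $x$. The variable $Y=Y_j(x)$ has mean $q=q^R_j(x)$ and variance at most $\overline Kq/k$, and it satisfies $Y\ge\overline K/\kappa$. Averaging the identity
$$\frac qY=1+\frac{q-Y}{q}+\frac{(Y-q)^2}{qY}\tag{6}$$
gives $\langle q/Y\rangle\le1+\kappa/k$, that is, $\langle q/u_j^\omega\rangle\le1$. By Jensen's inequality $\log q\le\langle\log u_j^\omega\rangle$. Therefore
$$\ell(q^R)\le\langle\ell(u^\omega)\rangle.$$

Jensen's inequality also gives $\langle\sqrt{u_j^\omega}\rangle\le\sqrt{(1+\kappa/k)q}\le(1+\kappa/(2k))\sqrt q$. Since $\sqrt{p_jq^R_j}\le\overline K$ and $\sum_jw_j\le1$,
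$$H(q^R)\le\langle H(u^\omega)\rangle+\frac1k\int\kappa\overline K .$$
Add the last two displays and use (K1). ∎

### Step 3. Few snapshots: round the coefficients

**Lemma 4.** *Fix an integer $M\ge1$. With probability at least $1-e^{-s}$, every $R$ satisfies*
$$G(q^R)\le Ce^{-M/2}+\frac2n\big(CmM^{d+1}+s\big).$$

*Proof.* For a law $\rho$ on $\mathcal X$, (K2) gives $K*\rho=\sum_\alpha c_\alpha f_\alpha$, where $c_\alpha=\int g_\alpha\,d\rho$ has modulus at most $1$. For $|\alpha|\le M$, let $\tilde c_\alpha$ be a point of $e^{-M}(\mathbb Z+\mathrm i\mathbb Z)$ nearest to $c_\alpha$. For $|\alpha|>M$, let $\tilde c_\alpha=0$. In both cases $|c_\alpha-\tilde c_\alpha|\le e^{|\alpha|-M}$. Thus $v=\operatorname{Re}\sum_\alpha\tilde c_\alpha f_\alpha+e^{-M}F$ satisfies
$$K*\rho\le v\le K*\rho+2e^{-M}F.$$

At most $(2M+1)^d$ coefficients are kept, and each takes at most $(3e^M)^2$ values. So, as $\rho$ varies, $v$ ranges over a deterministic set $V$ with $\log|V|\le CM^{d+1}$. By (4), Markov's inequality and a union bound, with probability at least $1-e^{-s}$,
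$$G(u)\le\frac2n\big(m\log|V|+s\big)\qquad\text{for all }u\in V^m.$$

Given $R$, choose $u\in V^m$ with $q_j^R\le u_j\le q_j^R+2e^{-M}F$ for all $j$. Then $\ell(q^R)\le\ell(u)$. By $\sqrt a-\sqrt b\le\sqrt{a-b}$ and Cauchy–Schwarz,
$$H(q^R)-H(u)\le2\sum_jw_j\int\sqrt{p_j\,(u_j-q^R_j)}\le2\Big(2e^{-M}\int F\Big)^{1/2}.$$
Hence $G(q^R)\le G(u)+Ce^{-M/2}$. ∎

### Step 4. Conclusion

*Proof of Theorem 2.* If $r=(Nm)^{-1/2}$, apply Lemma 3 with $k=\lceil1/r\rceil$. Then $1/k\le r$. Also $2k/n\le4Ar$, because $k\le 2/r$ and $1/n\le Ar^2$.

Otherwise apply Lemma 4 with $M=\lceil2\log2N\rceil$, and use $e^{-M/2}\le 1/(2N)$ and $m/n\le A/N$.

In either case, with probability at least $1-e^{-s}$, every $R$ satisfies
$$G(q^R)\le Cr+4Ar\,D(R)+2s/n.$$
Insert this in (5) and use $4Ar\le\lambda\tau/2$. ∎

*Proof of Theorem 1.* For $m=N=1$ the probability bound is vacuous. Otherwise put $\Lambda=\log\max\{m,N\}\ge\log2$.

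* If $m\le N$, then $\delta^2=C_\delta^2\Lambda^{d+1}/N$ and $\log 2N\le2\Lambda$.
* If $m\ge N$, then $\delta^2=C_\delta^2\Lambda^{d+1}N^{-2/3}m^{-1/3}$, while $(Nm)^{-1/2}\le N^{-2/3}m^{-1/3}$ and $1\le2\Lambda$.

So $r\le\delta^2$ whenever $C_\delta^2\ge2^{d+1}$. For $C_\lambda\ge8A/\tau$, apply Theorem 2 with $\lambda=C_\lambda\delta^2$ and $s=N\delta^2/(2\Delta)$. With probability at least $1-e^{-N\delta^2/(2\Delta)}$,
$$\mathcal H+\tfrac12C_\lambda\tau\delta^2D(\widehat R)\le(C_\lambda E+C+1)\,\delta^2 .\tag{7}$$
Since $D(\widehat R)\ge0$, this proves Theorem 1. ∎

## 3. Two complements

In this section we work in model (T), and $W$ is Brownian motion with uniform initial law and variance $\tau$ per unit time. Any other fixed variance changes only the constants. Constants may now depend on $\tau$.

### 3.1 The whole density flow

The function $\sqrt K$ is Lipschitz and $h^2$ is jointly convex. Hence, for $t\ne t'$,
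$$h^2(K*R_t,K*R_{t'})\le C\int\operatorname{dist}(\omega_t,\omega_{t'})^2\,dR(\omega)\le C\,(1+D(R))\,|t-t'|.$$
The second inequality, as in [2], is (3) applied to $f=\operatorname{dist}(\omega_t,\omega_{t'})^2/(4\tau|t-t'|)$, for which $\int e^f\,dW\le2^{d/2}$.

Compare each $t\in[t_j,t_{j+1}]$ with $t_j$ by the triangle inequality, and use $h^2\le2$ on $[0,t_1]$. This gives
$$\int_0^1h^2(K*R_t^*,K*\widehat R_t)\,dt\le2t_1+3\mathcal H+C\Delta\big(1+D(R^*)+D(\widehat R)\big).\tag{8}$$

Suppose $t_1\le\Delta$, as in [1, Appendix B.4]. On the event (7), $D(\widehat R)$ is bounded by a constant. The right side of (8) is then $3\mathcal H+O(\Delta)=O(\max\{\delta^2,1/m\})$. This proves [1, Theorem 3].

### 3.2 A faster rate

For Brownian $W$, rounding at random improves the rate further. Random representers with variable code lengths go back to Barron, Huang, Li and Luo [13].

**Theorem 5.** *Put $r_*=\big(\log(2m)/(Nm)\big)^{2/3}$. There is $C=C(d,\sigma,\tau,A)$ with the following property. If $\lambda\tau\ge2Cr_*$ and $s>0$, then (2) holds with $r_*$ in place of $r$, with probability at least $1-e^{-s}$.*

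*Proof.* Let $\nu$ index the functions $\phi_\nu(x)=\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$, where $\xi=\xi_\nu\in\mathbb Z^d\setminus\{0\}$. Put $\beta_\nu=e^{-\sigma^2\|\xi_\nu\|^2/4}$ and $b=\sum_\nu\beta_\nu$. For $R$ with $D(R)<\infty$, put $c_{\nu j}=\int\phi_\nu\,dR_{t_j}$ and $c_{\nu0}=0$. Then
$$q^R_j=1+\sum_\nu\beta_\nu^2c_{\nu j}\phi_\nu.$$

*Variation of the coefficients.* For signs $\theta_j$, let $S=\sum_{j\ge2}\theta_j\big(\phi_\nu(\omega_{t_j})-\phi_\nu(\omega_{t_{j-1}})\big)$. Under $W$, Itô's formula writes $S$ as a continuous martingale with quadratic variation at most $\tau\|\xi_\nu\|^2$, plus a term bounded by $\tau\|\xi_\nu\|^2/2$. Thus $\log\int e^S\,dW\le\tau\|\xi_\nu\|^2$. Applying (3) and maximizing over the signs gives
$$\sum_{j=1}^m|c_{\nu j}-c_{\nu,j-1}|\le1+\tau\|\xi_\nu\|^2+D(R).\tag{9}$$

*A weighted union bound.* Put $\varepsilon=\sqrt{r_*}\,\min K/(2b)$, and note that $r_*\le1$. For each finitely supported integer array $z=(z_{\nu j})$ with $z_{\nu0}=0$, define
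$$u^z_j=1+\varepsilon\sum_\nu\beta_\nu z_{\nu j}\phi_\nu,\qquad \pi(z)=\prod_{\nu}\prod_{j=1}^m\Big(\frac{\beta_\nu}{2m}\Big)^{|z_{\nu j}-z_{\nu,j-1}|}.$$
Summing geometric series over the increments gives $\sum_z\pi(z)\le\prod_\nu(1+2\beta_\nu/m)^m\le e^{2b}$. So by (4), with probability at least $1-e^{-s}$, every $z$ with $u^z>0$ satisfies
$$G(u^z)\le\frac2n\Big(\log\frac1{\pi(z)}+2b+s\Big).\tag{10}$$

*Random rounding.* Given $R$, take $U$ uniform on $[0,1)$ and set $z_{\nu j}=\lfloor\beta_\nu c_{\nu j}/\varepsilon+U\rfloor$. Write $\langle\cdot\rangle$ for the average over $U$. For real $a,a'$,
$$\langle\lfloor a+U\rfloor\rangle=a,\qquad\big\langle|\lfloor a+U\rfloor-\lfloor a'+U\rfloor|\big\rangle=|a-a'|.$$
Hence (9) gives
$$\Big\langle\log\frac1{\pi(z)}\Big\rangle\le\sum_\nu\frac{\beta_\nu}{\varepsilon}\big(1+\tau\|\xi_\nu\|^2+D(R)\big)\log\frac{2m}{\beta_\nu}\le\frac{C\log 2m}{\varepsilon}\,(1+D(R)).$$
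In particular, $z$ is almost surely finitely supported.

Moreover $\langle u_j^z\rangle=q_j^R$ and $|u_j^z-q_j^R|\le\varepsilon b\le\frac12\min K$, so $u^z_j\ge\frac12\min K$. Identity (6) and Jensen's inequality give $\ell(q^R)\le\langle\ell(u^z)\rangle+C\varepsilon^2$. Convexity gives $H(q^R)\le\langle H(u^z)\rangle$. Averaging (10) therefore yields
$$G(q^R)\le C\varepsilon^2+\frac{C\log2m}{Nm\,\varepsilon}(1+D(R))+\frac{2s}n\le Cr_*(1+D(R))+\frac{2s}n .$$
Insert this in (5). ∎

Take $\lambda\tau=2Cr_*$ and $s=nr_*$. Then $\mathcal H=O(r_*)$ and $D(\widehat R)=O(1)$, with probability tending to one as $Nm\to\infty$. If the times are equally spaced and $m\ge N^2$, then $1/m\le(Nm)^{-2/3}$, and (8) gives
$$\Big(\int_0^1h^2(K*R_t^*,K*\widehat R_t)\,dt\Big)^{1/2}\lesssim\Big(\frac{\log2m}{Nm}\Big)^{1/3}.$$
Remark 5 of [1] conjectures that the optimal rate for this loss, in terms of the total sample size, is $(Nm)^{-1/4}$ up to logarithms. Under the hypotheses of Theorem 1, that conjecture is therefore false.

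## Appendix. The two forms of the estimator

Let $W$ be reversible Brownian motion, and let $P_j$ be its transition density from $t_j$ to $t_{j+1}$. Densities here are taken with respect to the uniform law. In [1] the E-NPMLE is defined by minimizing over marginals $\rho=(\rho_1,\dots,\rho_m)$. After multiplication by $\lambda$, and up to an additive constant, its objective is (1) with $R_{t_j}$ replaced by $\rho_j$ and $D(R)$ replaced by
$$J(\rho)=\sum_{j\le m}\int\rho_j\log\rho_j+\sum_{j<m}\min_{\gamma}\Big\{\mathrm{KL}(\gamma\|\rho_j\otimes\rho_{j+1})-\int\log P_j\,d\gamma\Big\}.$$
Here $\gamma$ ranges over couplings of $\rho_j$ and $\rho_{j+1}$. The two definitions agree because
$$J(\rho)=\min\{D(R):R_{t_j}=\rho_j\text{ for all }j\}.$$

To see this, restrict $R$ and $W$ to the times $t_1,\dots,t_m$ and apply the chain rule for relative entropy. With $I$ denoting mutual information under $R$,
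$$D(R)\ge\sum_{j\le m}\int\rho_j\log\rho_j+\sum_{j<m}\Big\{I(\omega_{t_1},\dots,\omega_{t_j};\omega_{t_{j+1}})-\int\log P_j(\omega_{t_j},\omega_{t_{j+1}})\,dR\Big\}.$$
Each mutual information is at least $I(\omega_{t_j};\omega_{t_{j+1}})$, so $D(R)\ge J(\rho)$. Equality holds when the optimal couplings are joined into a Markov chain and interpolated by Brownian bridges. This is also how [1] defines its flow estimator.
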